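\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}

\title{On asymptotics of viscous losses along non-smooth walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
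We study the viscous boundary layer of an oscillating flow along a rigid wall which is not smooth. In 1987 Johnson, Koplik and Dashen derived a two-term expansion of the dynamic permeability of a porous medium at high frequency, by regarding the wall as flat on the scale of the layer. We prove their formula for every periodic pore space with Lipschitz boundary, in every dimension, and for periodic packings of touching spheres. The same construction gives Kirchhoff's law for the damping of sound in any Lipschitz cavity, at simple and multiple frequencies, and the exact constant in the vanishing viscosity limit of the Stokes flow. The main step is to restore incompressibility on cells much wider than the layer, which requires no curvature of the wall.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Consider a viscous fluid filling the pores of a rigid periodic solid in dimension $d\geq2$. The pore space is an open subset $\Omega$ of a flat torus $\T^d$ of unit volume, and the incompressible velocities which adhere to the wall form the space
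\[
V:=\{v\in H^1_0(\Omega;\C^d)\colon \dive v=0\}.
\]
Let $\nu>0$ be the kinematic viscosity. A uniform force $\xi\in\R^d$, oscillating with frequency $\omega>0$, produces a velocity proportional to the solution $w_\xi\in V$ of
\begin{equation}\label{eq:cell}
\int_\Omega\nabla w_\xi:\nabla\phi\dd x-\frac{i\omega}{\nu}\int_\Omega w_\xi\cdot\phi\dd x=\int_\Omega\xi\cdot\phi\dd x\quad\text{for all }\phi\in V.
\end{equation}
The \emph{dynamic permeability} is the matrix defined by $K(\omega)\xi:=\int_\Omega w_\xi\dd x$. It is the coefficient of Darcy's law for time-dependent flows, see \cite{Allaire}.

At high frequency inertia prevails, and the flow approaches a multiple of the ideal flow
\begin{equation}\label{eq:ideal}
E_\xi:=\xi-\nabla p_\xi,
\end{equation}
where $\nabla p_\xi$ is the orthogonal projection of $\xi$ onto the gradients in $L^2(\Omega)$. This field slips along the wall. The no-slip condition is restored in a layer of width $\sqrt{\nu/\omega}$, where most of the energy is dissipated. Our purpose is to compute the effect of this layer when the wall is not smooth.

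A flat channel shows what to expect. If $\Omega=\{0<x_d<h\}\subset\R^d/\mathbb Z^d$ and $s=-i\omega/\nu$, then \eqref{eq:cell} is an ordinary differential equation and
\[
K(\omega)e_1\cdot e_1=\frac1s\Big(h-\frac{2}{\sqrt s}\tanh\frac{h\sqrt s}{2}\Big).
\]
Here $E_{e_1}=e_1$, so the numbers $h$ and $2$ are the integrals of $|E_{e_1}|^2$ over the channel and over its walls. Johnson, Koplik and Dashen \cite{JKD} found the corresponding formula for a general isotropic medium. With $E=E_\xi$ and $|\xi|=1$, it reads
\begin{equation}\label{eq:JKD}
K(\omega)\approx\frac{i\nu}{\omega}\Big(1-\frac{2}{\Lambda}\sqrt{\frac{i\nu}{\omega}}\Big)\int_\Omega|E|^2\dd x,
\qquad
\frac2\Lambda:=\frac{\int_{\partial\Omega}|E|^2\dd S}{\int_\Omega|E|^2\dd x}.
\end{equation}
The length $\Lambda$, introduced in \cite{JKS}, has become a standard measure of pore size in the acoustics of porous media. See also \cite{AT}.

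The argument for \eqref{eq:JKD} is that a layer much thinner than the radii of curvature sees a plane wall, so that the profile of the flat channel can be used at each boundary point. For smooth walls this kind of argument has been made rigorous in several settings. We refer to \cite{GKM} for linearized incompressible flows and to \cite{DGLM} for the damping of sound in a cavity, whose study goes back to Kirchhoff \cite{Kirchhoff}. One writes the layer in normal coordinates and adds a small normal velocity, proportional to the surface divergence of $E$, to make it solenoidal. This velocity then drives a correction of the outer flow.

The pores of real materials have edges and grain contacts, and there this construction breaks down. On a Lipschitz wall there are no normal coordinates, the field $E$ may be unbounded, and its surface divergence is only a distribution. Edges do change the expansion: Achdou and Avellaneda \cite{AA} and Cortis, Smeulders, Guermond and Lafarge \cite{CSGL} found by formal and numerical arguments that a wedge produces a fractional power of $\omega$ after the terms in \eqref{eq:JKD}. A recent formal treatment, which includes wedges, is \cite{LBF}. To our knowledge, it has remained unproved that \eqref{eq:JKD} itself survives, even for polyhedral grains. Two-term expansions in Lipschitz domains are known for scalar problems, such as the heat trace \cite{Brown}, sums of Dirichlet eigenvalues \cite{FL} and Robin eigenvalues with a large parameter \cite{Ognibene}. Those problems involve no pressure.

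In this paper we prove \eqref{eq:JKD} for all Lipschitz pore spaces, and for packings of touching spheres, which are not Lipschitz. We also prove Kirchhoff's law in all Lipschitz cavities.

\subsection{Main results}

Unless otherwise stated, $\Omega$ is a bounded open subset of $\R^d$ or of $\T^d$ with nonempty Lipschitz boundary. We write $n$ for the outer unit normal and $\delta(x):=\dist(x,\partial\Omega)$. Square roots are taken with positive real part.

\begin{theorem}\label{thm:JKD}
Assume one of the following:
\begin{itemize}
\item[(a)] $\Omega\subset\T^d$, $d\ge2$, has Lipschitz boundary;
\item[(b)] $\Omega\subset\T^3$ is the complement of a periodic family of closed balls with disjoint interiors, finitely many per period.
\end{itemize}
Then the fields \eqref{eq:ideal} have boundary values in $L^2(\partial\Omega)$ and, for all $\xi,\xi'\in\R^d$,
\[
K(\omega)\xi\cdot\xi'=\frac{i\nu}{\omega}\left(\int_\Omega E_\xi\cdot E_{\xi'}\dd x-\sqrt{\frac{i\nu}{\omega}}\int_{\partial\Omega}E_\xi\cdot E_{\xi'}\dd S+o\Big(\sqrt{\frac\nu\omega}\Big)\right)
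\]
as $\omega/\nu\to+\infty$.
\end{theorem}

This follows from a description of the layer itself, valid for a wide class of outer flows. By a \emph{chart} we mean a coordinate cylinder in which $\Omega$ is the region $\{x_d>\varphi(x')\}$ above the graph of a Lipschitz function.

\begin{definition}\label{def:adm}
A real vector field $E\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\int_\Omega\delta\,|\nabla E|^2\dd x<+\infty$;
\item[(A2)] $E$ has boundary values in $L^2(\partial\Omega)$, in the sense that in every chart
\[
E(x',\varphi(x')+t)\to E(x',\varphi(x'))\quad\text{in }L^2_{\rm loc}(\mathrm{d}x')\text{ as }t\to0^+;
\]
\item[(A3)] $\dive E\in L^2(\Omega)$ and $\int_\Omega(E\cdot\nabla\zeta+\zeta\dive E)\dd x=0$ for all $\zeta\in H^1(\Omega)$.
\end{itemize}
\end{definition}

The fields $E_\xi$, the Leray projections of all $H^1$ fields and the gradients of Neumann eigenfunctions are admissible, see Lemma \ref{lemma:reg}. Let $H$ be the closure of $V$ in $L^2(\Omega)$. The Stokes operator $A$ is the self-adjoint operator in $H$ associated with the Dirichlet integral on $V$.

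\begin{theorem}\label{thm:layer}
Let $E,E'$ be admissible and divergence free, and let $0<\theta<\pi$. Then $E\in H$, and the field $u_s:=s(s+A)^{-1}E$ satisfies
\begin{equation}\label{eq:profile}
u_s=(1-e^{-\sqrt s\,\delta})E+r_s,\qquad \norm{r_s}_{L^2(\Omega)}+|s|^{-1/2}\norm{\nabla r_s}_{L^2(\Omega)}=o(|s|^{-1/4}),
\end{equation}
and
\begin{equation}\label{eq:pairing}
\int_\Omega u_s\cdot E'\dd x=\int_\Omega E\cdot E'\dd x-\frac1{\sqrt s}\int_{\partial\Omega}E\cdot E'\dd S+o(|s|^{-1/2}),
\end{equation}
as $|s|\to+\infty$, uniformly for $|\arg s|\le\theta$.
\end{theorem}

Passing from frequency to time, we obtain the precise form of the vanishing viscosity limit for the Stokes equations.

\begin{corollary}\label{cor:time}
Let $E$ be admissible and divergence free, and let $u(t):=e^{-\nu tA}E$. As $\nu t\to0^+$,
\[
\Big\lVert u(t)-\erf\Big(\frac{\delta}{2\sqrt{\nu t}}\Big)E\Big\rVert_{L^2(\Omega)}^2=o(\sqrt{\nu t}).
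\]
In particular,
\[
\norm{u(t)-E}_{L^2(\Omega)}^2=\frac{4-2\sqrt2}{\sqrt\pi}\,\sqrt{\nu t}\int_{\partial\Omega}|E|^2\dd S+o(\sqrt{\nu t}).
\]
\end{corollary}

Our last result concerns sound in a rigid cavity. Fix $\beta\ge0$. The modes of the linearized isentropic Navier--Stokes system are the nontrivial solutions of
\begin{equation}\label{eq:acoustic}
\left\{\begin{aligned}
s\varrho+\dive u&=0&&\text{in }\Omega,\\
su+\nabla\varrho&=\nu(\Delta u+\beta\nabla\dive u)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
For $s\ne0$ one can eliminate $\varrho$, which leaves a holomorphic family of operators from $H^1_0$ to $H^{-1}$. We count the eigenvalues $s$ with their algebraic multiplicity as characteristic values of this family, in the sense of \cite{GS}.

\begin{theorem}\label{thm:sound}
Let $\Omega\subset\R^d$ be connected, and let $\omega>0$ be such that $\omega^2$ is a Neumann eigenvalue of multiplicity $m$. Choose real $L^2(\Omega)$-orthonormal eigenfunctions $\psi_1,\dots,\psi_m$ whose gradients are orthogonal in $L^2(\partial\Omega)$. Then there is $r>0$ such that, for small $\nu$, problem \eqref{eq:acoustic} has exactly $m$ eigenvalues in $\{|s-i\omega|<r\}$. They can be labelled so that
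\[
s_j=i\omega-\frac{1+i}{2\sqrt2}\,\frac{\sqrt\nu}{\omega^{3/2}}\int_{\partial\Omega}|\nabla\psi_j|^2\dd S+o(\sqrt\nu)\quad\text{as }\nu\to0^+,\qquad j=1,\dots,m.
\]
\end{theorem}

\subsection{Comments on the main results}

\begin{enumerate}
\item The coefficients are the same as for smooth walls. Thus edges and corners, even infinitely many of them, contribute nothing of their own at this order.
\item The damping coefficient in Theorem \ref{thm:sound} vanishes exactly when $\nabla\psi_j=0$ on $\partial\Omega$, which is the overdetermined situation discussed in \cite{DGLM}. This never happens in a polyhedron. The derivatives of $\psi_j$ parallel to a face would have zero Cauchy data on that face, so they would vanish identically, and two nonparallel faces would make $\psi_j$ constant.
\item Apart from standard elliptic theory, we rely on two known results: Bogovskii's solution of the divergence equation (Lemma \ref{lemma:Bog}) and the $L^2$ theory of harmonic functions in Lipschitz domains (Theorem \ref{thm:JK}).
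\end{enumerate}

Two questions are not addressed here.
\begin{enumerate}
\item[(i)] We give no rate for the remainders. In particular, we do not prove the exponent predicted in \cite{CSGL} for the next term near a wedge.
\item[(ii)] Since the construction is local, we expect Theorem \ref{thm:JKD} to extend to stationary random pore spaces with uniform Lipschitz character.
\end{enumerate}

\subsection{A word on regularity and notation}

Admissible fields need not belong to $H^1(\Omega)$, and their boundary values are always understood as in (A2). The function $\delta$ is Lipschitz, with $|\nabla\delta|=1$ almost everywhere, and we never differentiate it twice.

We write $\norm{\cdot}$ for the norm of $L^2(\Omega)$. The pairing $(u,w):=\int_\Omega u\cdot w\dd x$ is \emph{bilinear}, with no complex conjugation, and we use the same symbol for scalars and matrices. We set
\[
\norm{w}_\eps^2:=\norm w^2+\eps^2\norm{\nabla w}^2,\qquad B(E,E'):=\int_{\partial\Omega}E\cdot E'\dd S.
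\]

\section{Sketch of the proof}

We use the following result of Bogovskii \cite{Bog}, see \cite[Lemma III.3.1 and Theorem III.3.1]{Galdi}.

\begin{lemma}\label{lemma:Bog}
Let $D\subset\R^d$ be a bounded domain, star-shaped with respect to a ball of radius $r$. There is a linear operator $\mathcal B$ such that, for all $1<p<\infty$ and all $f\in L^p(D)$ with zero mean,
\[
\mathcal Bf\in W^{1,p}_0(D),\qquad\dive\mathcal Bf=f,\qquad\norm{\nabla\mathcal Bf}_{L^p(D)}\le C\norm f_{L^p(D)}.
\]
The constant depends only on $d$, $p$ and an upper bound for $\operatorname{diam}D/r$. For $p=2$, such an operator also exists on every bounded connected Lipschitz open set, with a constant controlled by its diameter and Lipschitz character.
\end{lemma}

Write $\sqrt s=z/\eps$, where $\eps$ is the width of the layer. The natural approximation of $u_s$ is $P=E-W$, with $W=e^{-z\delta/\eps}E$. The layer $W$ has size $\sqrt\eps$ in $L^2(\Omega)$. The quantities we want are quadratic in the layer, so we can afford errors which are $o(\sqrt\eps)$ in the norm $\norm\cdot_\eps$.

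There are two things to check. The first is that $P$ almost solves the momentum equation. A direct computation would produce $\Delta\delta$, that is, the curvature. We avoid it by replacing $E\otimes\nabla\delta$ with a smooth matrix field before integrating by parts.

The second, and main, point is that $P$ is not solenoidal. Since $E$ is tangent to the wall, we have $\norm{\dive W}=o(\eps^{-1/2})$. Lemma \ref{lemma:Bog} on the whole of $\Omega$ gives a correction whose gradient is small enough, but it bounds the $L^2$ norm only by $o(\eps^{-1/2})$. We therefore cut $W$ into pieces of diameter $r$ and correct each piece separately. The choice $r=\eps$ gives a correction as large as $W$ itself. Like Kato's corrector \cite{Kato}, this yields the order of the losses but not the constant. For $r\gg\eps$ the $L^2$ theory gives the same bound. However, the divergence now occupies a fraction $\eps/r$ of each cell, and the $L^p$ theory with $p<2$ turns this into a gain of a power of $\eps/r$. It remains to let $r/\eps$ diverge slowly.

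For Theorem \ref{thm:sound}, the corrected limit eigenfunctions span an approximate eigenspace, and the eigenvalues are read from it with an error quadratic in the residual. For self-adjoint problems this is the lemma on small eigenvalues \cite{CdV}, applied to Robin eigenvalues on Lipschitz domains in \cite{Ognibene}. As \eqref{eq:acoustic} is not self-adjoint, we use a Schur complement instead. Finally, for touching spheres we show that the ideal flow carries little energy near the contacts, and we cut it off there.

\section{Preliminaries on admissible fields}

We begin by showing that integrals over a thin layer converge to integrals over the wall.

\begin{lemma}\label{lemma:int}
Let $E,E'$ be admissible.
\begin{itemize}
\item[(i)] $\int_{\{\delta<t\}}(1+|E|^2)\dd x\le Ct$ for all $t>0$.
\item[(ii)] Let $F\colon[0,\infty)\to\C$ be continuous, with $|F(t)|\le Ce^{-ct}$ for some $c>0$. Let $G(x,a,a',N)$ be continuous on $\overline\Omega\times\R^d\times\R^d\times\mathbb S^{d-1}$, with $|G|\le C(1+|a|^2+|a'|^2)$. Then
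\[
\lim_{\eps\to0}\frac1\eps\int_\Omega F\Big(\frac\delta\eps\Big)G(x,E,E',\nabla\delta)\dd x=\int_0^\infty F\dd t\int_{\partial\Omega}G(x,E,E',-n)\dd S.
\]
\item[(iii)] $E\cdot n=0$ almost everywhere on $\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
On compact subsets of a chart, $\delta$ is comparable to the height $x_d-\varphi(x')$. Hence (i) follows from (A2) for small $t$, and from $E\in L^2(\Omega)$ for the remaining $t$.

By (i), the region $\{\delta>T\eps\}$, with $T$ an integer, contributes at most $C\sum_{j\ge T}(j+1)e^{-cj}$ to the left-hand side of (ii). We may thus assume that $F$ has compact support. By a partition of unity, we may also assume that $G$ vanishes for $x$ outside a compact subset of one chart.

Let $\varphi$ be differentiable at $x'$, and put $y=(x',\varphi(x'))$ and $\kappa=(1+|\nabla\varphi(x')|^2)^{-1/2}$. As $t\to0^+$, the sets $t^{-1}(\partial\Omega-y)$ converge locally to the tangent plane. So the boundary points nearest to $y+te_d$, rescaled in the same way, converge to the projection of $e_d$ on that plane. Where it exists, $\nabla\delta$ is the unit vector pointing away from the nearest boundary point. Therefore
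\[
\frac{\delta(y+te_d)}{t}\to\kappa,\qquad\nabla\delta(y+te_d)\to-n(y),
\]
the second limit being taken along points of differentiability.

Now substitute $x=(x',\varphi(x')+\eps t)$, so that $(x',t)$ ranges over a fixed bounded set. Along any sequence $\eps\to0$, the functions $\delta/\eps$ and $\nabla\delta$ converge almost everywhere. By (A2), the fields $E,E'$ converge in $L^2(\mathrm dx'\mathrm dt)$ to their boundary values. By Vitali's theorem the limit is
\[
\iint F(\kappa t)\,G(y,E(y),E'(y),-n(y))\dd t\dd x'.
\]
Since $\kappa^{-1}\mathrm dx'=\mathrm dS$, this proves (ii).

For (iii), test (A3) with $\zeta e^{-\delta/\eps}$, where $\zeta$ is smooth. By (ii), the term $-\eps^{-1}\int_\Omega\zeta e^{-\delta/\eps}E\cdot\nabla\delta\dd x$ tends to $\int_{\partial\Omega}\zeta\,E\cdot n\dd S$. The other terms tend to zero.
\end{proof}

Next we consider a contact point in case (b) of Theorem \ref{thm:JKD}. In cylindrical coordinates $(r,\vartheta,x_3)$ about the line of centres, the nearby fluid fills the gap
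\[
\Gamma=\{0<r<r_0,\ h_-(r)<x_3<h_+(r)\}.
\]
Here $h_\pm$ are smooth even functions, and $h_+-h_-=c_0r^2(1+O(r^2))$ with $c_0>0$.

\begin{lemma}\label{lemma:gap}
If $r_0$ is small enough, the field $E=E_\xi$ satisfies $\int_\Gamma r^{-5/2}|E|^2\dd x<+\infty$.
\end{lemma}

\begin{proof}
In $\Gamma$ we have $E=\nabla Q$, where $Q=\xi\cdot x-p_\xi$ is harmonic and has zero normal derivative on the two spheres. Thus $Q$ is smooth up to the walls for $r>0$. Let $\Sigma_r$ be the section of $\Gamma$ at radius $r$, and let $\widetilde Q$ be $Q$ minus its mean on $\Sigma_r$. Put
\[
\mathcal E(\rho)=\int_{\Gamma\cap\{r<\rho\}}|E|^2\dd x,\qquad M(r)=\frac1{|\Sigma_r|}\int_{\Sigma_r}\widetilde Q^2\dd S.
\]
The field $E$ is orthogonal to $\nabla\chi$ and $\nabla(\chi Q)$ for every cutoff $\chi(r)$ which equals $1$ near $0$. Hence $\int_{\Sigma_r}\partial_rQ\dd S=0$ and $\mathcal E(r)=\int_{\Sigma_r}\widetilde Q\,\partial_rQ\dd S$.

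The section $\Sigma_r$ is a circular cylinder of radius $r$ and height $O(r^2)$. Its Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
|\Sigma_r|\,M(r)\le r^2\mathcal E'(r).
\end{equation}
We parametrize $\Sigma_r$ by $\vartheta$ and by $y\in(0,1)$, with $x_3=(1-y)h_-+yh_+$, and differentiate $M$. Since $h_\pm'=O(r)$, \eqref{eq:poinc} yields
\[
\tfrac12|\Sigma_r|M'=\int_{\Sigma_r}\widetilde Q\,\big(\partial_rQ+O(r)\,\partial_3Q\big)\dd S=\mathcal E+O(r^2\mathcal E').
\]

Let $g(r)=r^{-7/2}|\Sigma_r|$, so that $-g'=(\frac12+O(r^2))g/r$. For $\tau\in(0,r_0)$ set $I=\int_\tau^{r_0}r^{-5/2}\mathcal E'\dd r$. We integrate by parts twice and discard the terms at $r=\tau$, which are nonpositive:
\begin{align*}
I&\le C_1+\frac52\int_\tau^{r_0}r^{-7/2}\mathcal E\dd r\le C_1+\frac54\int_\tau^{r_0}gM'\dd r+Cr_0^2I\\
&\le C_2-\frac54\int_\tau^{r_0}g'M\dd r+Cr_0^2I\le C_2+\Big(\frac58+C'r_0^2\Big)I.
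\end{align*}
The last step uses \eqref{eq:poinc}. No constant depends on $\tau$, and $C'$ does not depend on $r_0$. For small $r_0$ we absorb the last term and let $\tau\to0$.
\end{proof}

\section{Quantitative estimates}

In this section $z$ ranges over a compact subset of $\{\re z>0\}$, and we fix $c>0$ with $\re z\ge2c$. All limits refer to $\eps\to0$ and are uniform in $z$. For an admissible field $E$ we define
\[
e_\eps:=e^{-z\delta/\eps},\qquad P:=(1-e_\eps)E,
\]
and we define $P'$ from $E'$ in the same way. The first lemma does not involve incompressibility.

\begin{lemma}\label{lemma:profile}
Let $E,E'$ be admissible. Then $P,P'\in H^1_0(\Omega)$. Suppose that $v,v'\in H^1_0(\Omega)$ satisfy $\norm{v-P}_\eps+\norm{v'-P'}_\eps=o(\sqrt\eps)$. Then $\norm{E-v}=O(\sqrt\eps)$,
\begin{equation}\label{eq:bil}
(E-v,E'-v')=\frac{\eps}{2z}B(E,E')+o(\eps),\qquad\eps^2(\nabla v,\nabla v')=\frac{\eps z}2B(E,E')+o(\eps),
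\end{equation}
and, uniformly for $w\in H^1_0(\Omega)$,
\begin{equation}\label{eq:res}
\big|z^2(v-E,w)+\eps^2(\nabla v,\nabla w)\big|\le o(\sqrt\eps)\,\norm w_\eps.
\end{equation}
\end{lemma}

\begin{proof}
We have $\eps^2|1-e_\eps|^2\le C\eps\delta\min\{\delta/\eps,\eps/\delta\}$. By (A1) and dominated convergence, $\eps\norm{(1-e_\eps)\nabla E}=o(\sqrt\eps)$. Thus $P\in H^1(\Omega)$ and
\begin{equation}\label{eq:gradP}
\norm{\eps\nabla P-z\,e_\eps E\otimes\nabla\delta}=o(\sqrt\eps).
\end{equation}
Since also $P/\delta\in L^2(\Omega)$, we have $P\in H^1_0(\Omega)$. By Lemma \ref{lemma:int}, $\norm{e_\eps E}=O(\sqrt\eps)$, so it is enough to treat $v=P$ and $v'=P'$.

Lemma \ref{lemma:int}(ii) gives $\eps^{-1}(e_\eps E,e_\eps E')\to B(E,E')/(2z)$. The convergence is locally uniform, because these functions of $z$ are holomorphic and locally uniformly bounded. Together with \eqref{eq:gradP}, this proves \eqref{eq:bil}.

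To prove \eqref{eq:res}, fix $\tau>0$ and choose a smooth matrix field $S$ with $\norm{S+E\otimes n}_{L^2(\partial\Omega)}<\tau$. Put $S'=E\otimes\nabla\delta-S$. By Lemma \ref{lemma:int}(ii), $\norm{e_\eps S'}\le C\tau\sqrt\eps$ for small $\eps$. Integrating by parts, and using $S\nabla\delta=E-S'\nabla\delta$, we find
\[
\eps z\,(e_\eps S,\nabla w)=z^2(e_\eps E,w)-z^2(e_\eps S'\nabla\delta,w)-\eps z\,(e_\eps\dive S,w).
\]
The first term on the right cancels $z^2(P-E,w)$. By \eqref{eq:gradP}, the left-hand side of \eqref{eq:res} is then at most
\[
C\big(\norm{e_\eps S'}+\eps\norm{\dive S}+o(\sqrt\eps)\big)\norm w_\eps\le\big(C\tau+o(1)\big)\sqrt\eps\,\norm w_\eps.
\]
Here $C$ does not depend on $\tau$, and $\tau$ is arbitrary.
\end{proof}

We now come to the correction of the divergence.

\begin{lemma}\label{lemma:div}
There is $r_*>0$ with the following property. Let $0<\eps\le r\le r_*$, and let $W\in L^2(\Omega;\C^d)$ satisfy \textup{(A3)}. Set
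\[
N:=\big\lVert e^{c\delta/\eps}\big(|\dive W|+r^{-1}|W|\big)\big\rVert.
\]
Then there is $R\in H^1_0(\Omega)$ such that
\[
\dive R=\dive W,\qquad\norm{\nabla R}\le CN,\qquad\norm R\le Cr\Big(\frac\eps r\Big)^{\frac1{d+1}}N.
\]
The constant $C$ depends only on $d$, $c$ and the Lipschitz constant of the charts, and $r_*$ is proportional to the size of the charts.
\end{lemma}

\begin{proof}
\textbf{Step 1: the cells.} Let $\{x_i\}$ be a maximal $r/2$-separated subset of $\overline\Omega$. Let $\{\chi_i\}$ be a smooth partition of unity on $\overline\Omega$, with $\chi_i$ supported in $B_r(x_i)$ and $|\nabla\chi_i|\le C/r$. If $B_r(x_i)\subset\Omega$, set $D_i=B_r(x_i)$. Otherwise this ball contains a boundary point. We take that point as the origin of a chart, with Lipschitz constant $L$, and set
\[
D_i=\{|x'|<2r,\ \varphi(x')<x_d<(5L+3)r\}.
\]
This set contains $\Omega\cap B_r(x_i)$. It is star-shaped with respect to the ball of radius $r$ centred at $(0,(5L+2)r)$. Indeed, let $x\in D_i$ and let $a$ lie in that ball. If $a_d-x_d\ge L|a'-x'|$, the height above the graph does not decrease along the segment from $x$ to $a$. Otherwise $x_d>a_d-3Lr$, and the whole segment lies above the level $2Lr\geq\varphi$.

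The sets $D_i$ have diameter at most $Cr$ and bounded overlap. Moreover $|D_i\cap\{\delta<t\}|\le Ctr^{d-1}$ for all $t>0$. With $q=d+1$, this gives
\begin{equation}\label{eq:thin}
\norm{e^{-c\delta/\eps}}_{L^q(D_i)}\le C(\eps r^{d-1})^{1/q}.
\end{equation}

\noindent\textbf{Step 2: the correction.} By (A3), the function $f_i=\dive(\chi_iW)$ has zero mean in $D_i$. Let $R_i=\mathcal Bf_i$ be given by Lemma \ref{lemma:Bog} in $D_i$, extended by zero, and let $R=\sum_iR_i$. Then $\dive R=\dive W$. By bounded overlap,
\[
\sum_i\norm{e^{c\delta/\eps}f_i}^2\le CN^2,
\]
and the bound for $\nabla R$ follows from Lemma \ref{lemma:Bog} with exponent $2$.

Now define $p\in(1,2)$ by $1/p=1/2+1/q$. Since $1/q<1/d$, the space $W^{1,p}_0(D_i)$ embeds in $L^2(D_i)$. Sobolev's inequality, Lemma \ref{lemma:Bog}, H\"older's inequality and \eqref{eq:thin} give
\[
\norm{R_i}\le Cr^{1-d/q}\norm{f_i}_{L^p(D_i)}\le Cr^{1-d/q}(\eps r^{d-1})^{1/q}\norm{e^{c\delta/\eps}f_i}=Cr\Big(\frac\eps r\Big)^{1/q}\norm{e^{c\delta/\eps}f_i}.
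\]
We square and sum over $i$.
\end{proof}

\begin{proposition}\label{prop:v}
For every admissible $E$ there is $v\in H^1_0(\Omega)$, depending on $\eps$ and $z$, such that
\[
\dive v=\dive E\qquad\text{and}\qquad\norm{v-P}_\eps=o(\sqrt\eps).
\]
\end{proposition}

\begin{proof}
The field $W=e_\eps E$ satisfies (A3), because $e_\eps$ is Lipschitz, and
\[
\dive W=e_\eps\Big(\dive E-\frac z\eps E\cdot\nabla\delta\Big).
\]
By parts (ii) and (iii) of Lemma \ref{lemma:int},
\[
\eta:=\sqrt\eps+\eps^{-1/2}\norm{e^{-c\delta/\eps}E\cdot\nabla\delta}\to0.
\]
We apply Lemma \ref{lemma:div} with $r=\eps/\eta$, which lies between $\eps$ and $\sqrt\eps$ for small $\eps$. Then
\[
N\le\norm{\dive E}+\frac C\eps\norm{e^{-c\delta/\eps}E\cdot\nabla\delta}+\frac\eta\eps\norm{e^{-c\delta/\eps}E}\le\frac{C\eta}{\sqrt\eps}.
\]
Hence $\eps\norm{\nabla R}\le C\eta\sqrt\eps$ and $\norm R\le C\eta^{1/(d+1)}\sqrt\eps$. The field $v=P+R=E-W+R$ has the required properties.
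\end{proof}

\begin{remark}\label{rem:local}
The proofs of Lemmas \ref{lemma:int}, \ref{lemma:profile}, \ref{lemma:div} and of Proposition \ref{prop:v} use the boundary only near the supports of the fields. Indeed, one can take $G$ and $S$ supported there, and the cells which miss the support of $W$ play no role. In case (b) of Theorem \ref{thm:JKD}, these results therefore apply to fields which vanish near the contact points.
\end{remark}

The last estimate is needed for Theorem \ref{thm:sound}, whose notation we adopt. Let $\eps=\sqrt\nu$. For $s\ne0$, problem \eqref{eq:acoustic} is equivalent to $a_s(u,w)=0$ for all $w\in H^1_0(\Omega)$, where
\[
a_s(u,w):=s(u,w)+\eps^2(\nabla u,\nabla w)+(s^{-1}+\beta\eps^2)(\dive u,\dive w).
\]
Set $\norm w_*^2:=\norm w_\eps^2+\norm{\dive w}^2$ and $E_j:=\nabla\psi_j/\omega$. The fields $E_j$ are orthonormal, and $\dive E_j=-\omega\psi_j$. Let
\[
Y:=\{w\in H^1_0(\Omega;\C^d)\colon(w,E_j)=0\text{ for all }j\}.
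\]
Equivalently, $w\in Y$ means that $(\dive w,\psi_j)=0$ for all $j$.

\begin{lemma}\label{lemma:infsup}
There are $\gamma>0$ and $r\in(0,\omega/2)$ such that, for small $\eps$ and $|s-i\omega|\le r$,
\[
\sup_{w\in Y\setminus\{0\}}\frac{|a_s(u,w)|}{\norm w_*}\ge\gamma\norm u_*\quad\text{for all }u\in Y.
\]
\end{lemma}

\begin{proof}
Since $|a_s(u,w)-a_{i\omega}(u,w)|\le C|s-i\omega|\norm u_*\norm w_*$ near $i\omega$, it is enough to take $s=i\omega$. Suppose that $\eps_k\to0$, $u_k\in Y$, $\norm{u_k}_*=1$, and that the supremum tends to zero. Put $q_k=\dive u_k$. The real and imaginary parts of $a_{i\omega}(u_k,\overline{u_k})$ give
\begin{equation}\label{eq:reim}
\eps_k\norm{\nabla u_k}\to0,\qquad\omega^2\norm{u_k}^2-\norm{q_k}^2\to0.
\end{equation}

Along a subsequence, $u_k\rightharpoonup u$ and $q_k\rightharpoonup q$ in $L^2(\Omega)$. The limits satisfy $(u,E_j)=(q,\psi_j)=0$ and
\[
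(q,\zeta)=-(u,\nabla\zeta)\ \text{ for }\zeta\in H^1(\Omega),\qquad(q,\dive w)=\omega^2(u,w)\ \text{ for }w\in Y.
\]
By the second identity, the distribution $\nabla q+\omega^2u$ is a combination of the $E_j$. In particular $q\in H^1(\Omega)$. The combination is zero, since $(\nabla q,E_j)=\omega(q,\psi_j)=0$. By the first identity, $q$ then solves the Neumann problem with eigenvalue $\omega^2$. As it is orthogonal to every $\psi_j$, we get $q=0$ and $u=0$.

Finally, let $w_k=\mathcal B\overline{q_k}\in Y$, with $\mathcal B$ the operator of Lemma \ref{lemma:Bog} on $\Omega$. These fields tend to zero weakly in $H^1_0(\Omega)$, hence strongly in $L^2(\Omega)$. From $a_{i\omega}(u_k,w_k)\to0$ we obtain $\norm{q_k}\to0$. By \eqref{eq:reim}, $\norm{u_k}_*\to0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Put $\eps=|s|^{-1/2}$ and $z=\eps\sqrt s$, so that $|z|=1$ and $\re z\ge\cos(\theta/2)$. The field $v$ of Proposition \ref{prop:v} belongs to $V$ and tends to $E$ in $L^2(\Omega)$. Hence $E\in H$. The field $u=u_s$ is characterized by
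\begin{equation}\label{eq:weak}
z^2(u-E,w)+\eps^2(\nabla u,\nabla w)=0\quad\text{for all }w\in V.
\end{equation}
Let $y=u-v\in V$. Comparing \eqref{eq:weak} with \eqref{eq:res} for $w=\overline y$, we obtain
\[
(\re z)\norm y_\eps^2=\re\Big[\overline z\,\big(z^2\norm y^2+\eps^2\norm{\nabla y}^2\big)\Big]\le o(\sqrt\eps)\norm y_\eps.
\]
Thus $\norm{u-P}_\eps=o(\sqrt\eps)$, which is \eqref{eq:profile}.

The same holds for $u'=s(s+A)^{-1}E'$. We take $w=u'$ in \eqref{eq:weak} and apply \eqref{eq:bil} to $u$ and $u'$:
\[
z^2(E-u,E')=z^2(E-u,E'-u')+\eps^2(\nabla u,\nabla u')=\eps z\,B(E,E')+o(\eps).
\]
Since $\eps/z=1/\sqrt s$, this is \eqref{eq:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JKD}]
Square integrable gradients are orthogonal to $V$, as one sees by truncating the potential. So we may replace $\xi$ with $E_\xi$ in \eqref{eq:cell}. With $s=-i\omega/\nu$ we get
\[
K(\omega)\xi\cdot\xi'=s^{-1}\big(s(s+A)^{-1}E_\xi,E_{\xi'}\big).
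\]
It therefore suffices to show that these fields lie in $H$ and satisfy \eqref{eq:pairing}. In case (a) this follows from Lemma \ref{lemma:reg} and Theorem \ref{thm:layer}. We turn to case (b) and write $E=E_\xi$.

\smallskip
\noindent\textbf{Step 1: removal of the contacts.} Let $\rho_j=2^{-j}$, with $j$ large, and let $h_j=\rho_j^2$. Let $\theta_j$ be a smooth function which in each gap depends only on $r$ and vanishes for $r\le\rho_j$, which equals $1$ outside the regions $\{r<2\rho_j\}$, and which satisfies $|\nabla\theta_j|\le C/\rho_j$. The flux of $E$ through each section $\Sigma_r$ is zero. Hence $f=E\cdot\nabla\theta_j$ has zero mean in each ring $\Gamma\cap\{\rho_j<r<2\rho_j\}$.

In the variables $(x'/\rho_j,x_3/\rho_j^2)$ these rings are connected and uniformly Lipschitz. We solve $\dive\widetilde b=f$ in these variables by Lemma \ref{lemma:Bog}, and set $b_j=(\rho_j\widetilde b',\rho_j^2\widetilde b_3)$. Then $b_j\in H^1_0(\Omega)$ is supported in the rings, and
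\[
\dive b_j=f,\qquad\norm{b_j}+h_j\norm{\nabla b_j}\le C\rho_j\norm f.
\]

On the larger rings $\{\rho_j/4<r<4\rho_j\}$, the $L^2$ norm of $E$ is at most $C\rho_j^{5/4}$, by Lemma \ref{lemma:gap}. The $H^2$ estimate for the Neumann problem, on balls whose radius is a small multiple of $h_j$, gives the same bound for $h_j\nabla E$ on $\{\rho_j/2<r<2\rho_j\}$.

Consequently the fields $E^j:=\theta_jE-b_j$ belong to $H^1(\Omega)$, are admissible and divergence free, and vanish near the contacts. They converge to $E$ in $L^2(\Omega)$. The differences $G_j:=E^{j+1}-E^j$ are supported in $\{\rho_j/2\le r\le2\rho_j\}$ and satisfy
\[
\norm{G_j}+h_j\norm{\nabla G_j}\le C\rho_j^{5/4}.
\]
The gap has width comparable to $h_j$ there. The one-dimensional Sobolev inequality in $x_3$ gives
\begin{equation}\label{eq:sup}
\int\sup_{x_3}|G_j|^2\dd x'\le C\big(h_j^{-1}\norm{G_j}^2+h_j\norm{\nabla G_j}^2\big)\le C\rho_j^{1/2}.
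\end{equation}
In particular, the boundary values $\theta_jE$ of $E^j$ converge in $L^2(\partial\Omega)$, and $E\in L^2(\partial\Omega)$.

\smallskip
\noindent\textbf{Step 2: a bound uniform in the frequency.} For $G\in L^2(\Omega)$ define
\[
[G]^2:=\sup_{\eps>0}\ \frac1\eps\,\inf_{v\in V}\big(\norm{G-v}^2+\eps^2\norm{\nabla v}^2\big).
\]
The quantity $[\,\cdot\,]$ is subadditive and lower semicontinuous in $L^2(\Omega)$. We claim that $[G_j]^2\le C\rho_j^{1/2}$.

Near the support of $G_j$ the boundary has charts of size comparable to $h_j$, with a uniform Lipschitz constant. So Lemma \ref{lemma:div} applies there with $r_*=c_1h_j$ and with constants independent of $j$. If $\eps\ge c_1h_j$, the choice $v=0$ gives the required bound. If $\eps<c_1h_j$, we apply the lemma to $W=e^{-\delta/\eps}G_j$, with $r=\eps$ and $c=1/2$, and take $v=G_j-W+R\in V$. By \eqref{eq:sup},
\[
\norm{G_j-v}^2+\eps^2\norm{\nabla v}^2\le C\norm{e^{-\delta/(2\eps)}G_j}^2+C\eps^2\norm{\nabla G_j}^2\le C\eps\rho_j^{1/2}.
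\]
This proves the claim. The same argument shows that each $[E^j]$ is finite. Summing over $j$, we find that $[E-E^j]\to0$ and $[E]<+\infty$. In particular $E\in H$.

\smallskip
\noindent\textbf{Step 3: conclusion.} For real $G\in H$, the infimum in Step 2 equals $(\eps^2A(1+\eps^2A)^{-1}G,G)$. For $s\in i\R$ and $\lambda\ge0$ we have $|s|+\lambda\le\sqrt2\,|s+\lambda|$. By the spectral theorem, the bilinear form
\[
T_s(G,G'):=\sqrt s\,\big(A(s+A)^{-1}G,G'\big)
\]
satisfies $|T_s(G,G')|\le\sqrt2\,[G]\,[G']$ for real $G,G'\in H$. By Remark \ref{rem:local}, the proof of Theorem \ref{thm:layer} applies to $E^j_\xi$ and $E^j_{\xi'}$. It gives $T_s(E_\xi^j,E_{\xi'}^j)\to B(E_\xi^j,E_{\xi'}^j)$ as $|s|\to+\infty$. By Steps 1 and 2 we can let $j\to\infty$, uniformly in $s$. Thus $T_s(E_\xi,E_{\xi'})\to B(E_\xi,E_{\xi'})$, which is \eqref{eq:pairing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
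Put $\tau=\nu t$. Let $\mathcal C$ be the upward oriented contour made of the rays $\{\arg\sigma=\pm3\pi/4,\ |\sigma|\ge1\}$ and of the arc of the unit circle which joins them through $1$. We have the classical inversion formulas
\[
e^{-\tau A}E=\frac1{2\pi i}\int_{\mathcal C}e^\sigma u_{\sigma/\tau}\,\frac{\mathrm d\sigma}\sigma,\qquad
\erf\Big(\frac\delta{2\sqrt\tau}\Big)=\frac1{2\pi i}\int_{\mathcal C}e^\sigma\big(1-e^{-\delta\sqrt{\sigma/\tau}}\big)\frac{\mathrm d\sigma}\sigma.
\]
By \eqref{eq:profile}, $\norm{r_{\sigma/\tau}}=o(\tau^{1/4})$ uniformly on $\mathcal C$, and the first assertion follows. For the second, apply Lemma \ref{lemma:int}(ii) with $\eps=\sqrt\tau$ and $F(t)=(1-\erf(t/2))^2$. The integral of this function is $(4-2\sqrt2)/\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sound}]
Let $\eps=\sqrt\nu$, $s_0=i\omega$ and $z=\sqrt{s_0}$. The fields $E_j$ are admissible by Lemma \ref{lemma:reg}. Let $v_j$ be given by Proposition \ref{prop:v}. The field $E_j-v_j$ is divergence free and satisfies (A3), so it is orthogonal to all gradients. Hence $(v_j,E_l)=\delta_{jl}$, and
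\[
H^1_0(\Omega;\C^d)=\operatorname{span}\{v_1,\dots,v_m\}\oplus Y.
\]

Let $|s-s_0|\le r$, with $r$ as in Lemma \ref{lemma:infsup}. For $w\in Y$ we have $(E_j,w)=0$ and $(\dive v_j,\dive w)=0$. By Lemma \ref{lemma:profile},
\begin{equation}\label{eq:off}
|a_s(v_j,w)|=\big|s(v_j-E_j,w)+\eps^2(\nabla v_j,\nabla w)\big|\le\big(o(1)+C|s-s_0|\big)\sqrt\eps\,\norm w_*.
\end{equation}
The form $a_s$ is symmetric, so by Lemma \ref{lemma:infsup} it is invertible on $Y$. Let $y_j(s)\in Y$ solve $a_s(y_j,w)=a_s(v_j,w)$ for all $w\in Y$. It depends holomorphically on $s$. Block elimination shows that the eigenvalues of \eqref{eq:acoustic} in the disc are, with their multiplicities, the zeros of the determinant of the matrix
\[
Z_{jl}(s):=a_s(v_j,v_l)-a_s(y_j(s),v_l).
\]

By \eqref{eq:off} and Lemma \ref{lemma:infsup}, the second term is at most $C\eps\,(o(1)+|s-s_0|)^2$ in modulus. For the first, we use
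\[
(v_j,v_l)=\delta_{jl}+(E_j-v_j,E_l-v_l),\qquad(\dive v_j,\dive v_l)=\omega^2\delta_{jl},
\]
together with \eqref{eq:bil}. Let $\mathsf B$ be the diagonal matrix with entries $B(E_j,E_j)$. We obtain
\[
Z(s)=\Big(s+\frac{\omega^2}s\Big)I+\eps z\,\mathsf B+\eps\,\mathcal R(s),\qquad|\mathcal R(s)|\le o(1)+C|s-s_0|.
\]
Since $r<\omega/2$, we have $|s+\omega^2/s|=|s-s_0|\,|s+s_0|/|s|\ge|s-s_0|$. So all the zeros of $\det Z$ in the disc lie within distance $C\eps$ of $s_0$. Moreover
\[
\eps^{-1}Z(s_0+\eps\sigma)\to2\sigma I+z\mathsf B\quad\text{locally uniformly in }\sigma\in\C.
\]
By Hurwitz's theorem there are exactly $m$ zeros, and they are $s_j=s_0-\frac12\eps z\,B(E_j,E_j)+o(\eps)$. We conclude by inserting $z=(1+i)\sqrt{\omega/2}$ and $E_j=\nabla\psi_j/\omega$.
\end{proof}

\appendix

\section{Regularity of solutions}

We recall the theorem of Jerison and Kenig \cite{JK} on the Neumann problem (see also \cite{Verchota}), together with Dahlberg's estimate for the area integral \cite{Dahlberg}.

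\begin{theorem}\label{thm:JK}
Let $D\subset\R^d$ be a bounded Lipschitz domain with connected boundary. Let $h\in H^1(D)$ be harmonic, with weak normal derivative in $L^2(\partial D)$. Then the nontangential maximal function of $\nabla h$ belongs to $L^2(\partial D)$, the field $\nabla h$ has nontangential limits almost everywhere, and
\[
\int_D\dist(x,\partial D)\,|\nabla^2h|^2\dd x<+\infty.
\]
\end{theorem}

\begin{lemma}\label{lemma:reg}
Let $\Omega$ be Lipschitz, and let $f\in H^1(\Omega;\R^d)$ and $p\in H^1(\Omega)$. If $E=f-\nabla p$ satisfies \textup{(A3)}, then $E$ is admissible.
\end{lemma}

\begin{proof}
Conditions (A1) and (A2) are local, and they hold for fields in $H^1$. By (A3), $p$ is a weak solution of a Neumann problem with
\[
\Delta p=\dive f-\dive E\in L^2(\Omega),\qquad\partial_np=f\cdot n\in L^2(\partial\Omega).
\]
In particular $p\in H^2_{\rm loc}(\Omega)$.

Let $D$ be the part of $\Omega$ inside a chart, and let $\chi$ be a smooth cutoff compactly supported in the chart. Then $\chi p$ solves a Neumann problem in $D$ with data in $L^2(D)$ and $L^2(\partial D)$. Let $\mathcal N\in H^2_{\rm loc}(\R^d)$ be the Newtonian potential whose Laplacian is $\Delta(\chi p)\mathbf 1_D$. The function $h=\chi p-\mathcal N$ satisfies the assumptions of Theorem \ref{thm:JK}.

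On the support of $\chi$ we have $\delta\le C\dist(\cdot,\partial D)$, so $\nabla h$ satisfies (A1) there. Vertical segments approach the graph nontangentially, so $\nabla h$ satisfies (A2) by dominated convergence. Finally, $E=(f-\nabla\mathcal N)-\nabla h$ where $\chi=1$, and the first summand belongs to $H^1$.
\end{proof}

\end{document}
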